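# Discrete divisorial gonality can be twice the metric gonality minus five

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite graph, and let $d$ be the divisorial gonality of the associated metric graph with unit lengths. We show that $\operatorname{dgon}(G)\le 2d-4$ whenever $d\ge5$, and that every value from $d$ to $2d-5$ is attained by a simple bipartite graph. For each $d\ge5$, this determines the possible values of $\operatorname{dgon}(G)$ apart from the single value $2d-4$.

## 1. Introduction

The divisor theory of Baker and Norine [BN07] assigns two gonalities to a finite graph $G$. The first, $\operatorname{dgon}(G)$, uses divisors supported on the vertices. The second, $\operatorname{dgon}(\Gamma(G))$, also allows chips in the interior of the edges, each of which has length $1$. Baker conjectured that the two are equal [Bak08, Conj. 3.14].

Van Dobben de Bruyn, Smit and van der Wegen [DSW22] disproved this conjecture. Write $\sigma_k(G)$ for the graph obtained by dividing every edge of $G$ into $k$ parts. Their *tricycle graphs* have discrete gonality $6$ and metric gonality $5$. By joining $k$ of these, they obtained simple bipartite graphs with
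$$\operatorname{dgon}(G)=6k,\qquad \operatorname{dgon}(\Gamma(G))=\operatorname{dgon}(\sigma_2(G))=5k$$
[DSW22, Thm. 1.4]. They also proved that $\operatorname{dgon}(G)\le2\operatorname{dgon}(\Gamma(G))-1$ [DSW22, Prop. 5.3], and asked for the best multiplicative constant. We know of no published improvement of either bound.

We determine the largest possible discrete gonality up to an additive error of one. Our first main result is the upper bound.

**Theorem 1.1.** *If $G$ is a graph with $d:=\operatorname{dgon}(\Gamma(G))\ge5$, then $\operatorname{dgon}(G)\le 2d-4$.*

The tricycle graphs attain this bound for $d=5$, so the constant $4$ cannot be increased. Our second main result shows that every smaller value occurs.

**Theorem 1.2.** *For all integers $d\ge5$ and $m$ with $d\le m\le 2d-5$, there is a simple bipartite graph $G$ with*
$$\operatorname{dgon}(\Gamma(G))=\operatorname{dgon}(\sigma_2(G))=d\qquad\text{and}\qquad\operatorname{dgon}(G)=m.$$

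We do not decide whether the remaining value $2d-4$ occurs for $d\ge6$.

Theorem 1.1 is proved in §3. As in [DSW22, Prop. 5.3], we replace a chip inside an edge by a chip on each endpoint. We then use threshold rounding, a standard device for difference constraints, to show that some chips need not be doubled. Choosing those chips requires a walk through the cell complex of the linear system, studied in [GK08, HMY12].

The examples are constructed in §4 and §5. We string together gadgets modelled on the tricycle, so that five chips are shared by all of them. Each gadget then costs one chip on the metric graph and two chips on the finite graph. The count along the chain is in the spirit of the lattice path argument of [CDPR12]. Open questions are collected in §6.

## 2. Preliminaries

A *graph* is a finite, connected, loopless multigraph $G=(V,E)$.

### 2.1 Divisors on graphs

Let $L$ be the Laplacian of $G$. The divisors equivalent to $D\in\operatorname{Div}(G)=\mathbb Z^V$ are the $D-Lf$ with $f\in\mathbb Z^V$. A divisor *reaches* $w$ if it is equivalent to an effective divisor with a chip on $w$. It has *positive rank* if it reaches every vertex, and $\operatorname{dgon}(G)$ is the least degree of such a divisor. For $U\subseteq V$, we write $\partial U$ for the set of edges with exactly one end in $U$.

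**Lemma 2.1.** *Let $D$, $D-Lf$ and $D-Lf'$ be effective.*

(a) *For every $t$, the sum of $|f(x)-f(y)|$ over the edges $xy\in\partial\{f\ge t\}$ is at most $\deg D$.*

(b) *The divisor $D-L\max(f,f')$ is effective. It is at least $D-Lf$ at every vertex where $f\ge f'$.*

*Proof.* The sum in (a) is the number of chips lost by the set $\{f\ge t\}$. For (b), observe that $L\max(f,f')\le Lf$ wherever $f\ge f'$, and symmetrically. ∎

### 2.2 Metric graphs

Divisors, equivalence and gonality on $\Gamma(G)$ are defined using piecewise linear functions with integer slopes. The divisor of such a function records the sum of its outgoing slopes at each point. We use the following results.

**Theorem 2.2.**

(a) [Luo11, Thm. 1.6] *A divisor on a metric graph has positive rank if it reaches every vertex of some loopless model.*

(b) [HKN13, Thm. 1.3] *A divisor on $G$ has the same rank on $G$ as on $\Gamma(G)$.*

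(c) [DSW22, Thm. 1.3] *One has $\operatorname{dgon}(\Gamma(G))=\min_k\operatorname{dgon}(\sigma_k(G))$.*

(d) [DSW22, Lem. 5.2] *Joining a new vertex to a vertex of $G$ by at least $\operatorname{dgon}(G)+1$ new, internally disjoint paths increases the gonality by exactly one.*

### 2.3 Coordinates for divisors on $\Gamma(G)$

Orient the edges, and identify each edge $e=ab$ with $[0,1]$. For $\tau\in\mathbb R$, let $\langle\tau\rangle_e$ be the divisor of degree zero with coefficient $-\lceil\tau\rceil$ at $a$, coefficient $\lfloor\tau\rfloor$ at $b$, and, if $\tau\notin\mathbb Z$, one chip at the point $\tau-\lfloor\tau\rfloor$. Reversing $e$ and negating $\tau$ gives the same divisor. For $t\in\mathbb R^E$, put $\langle t\rangle=\sum_e\langle t_e\rangle_e$. For $f\in\mathbb R^V$, put $\delta f(e)=f(a)-f(b)$.

Two chips inside an edge can be moved apart until one of them reaches a vertex. So every effective divisor is equivalent to one of the form $D=A+\langle s\rangle$ with $A\in\operatorname{Div}(G)$, and no vertex loses chips in this process.

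Up to a constant, there is a unique function on $e$ with divisor $-\langle\tau\rangle_e$, and it increases by $\tau$ from $a$ to $b$. Gluing such functions shows that the divisors
$$D_f:=A+\langle s+\delta f\rangle\qquad(f\in\mathbb R^V)$$
are exactly the divisors equivalent to $D$ whose restriction to each open edge is zero or a single chip. The divisor $D_f$ determines $f$ up to a constant. We call these divisors *representatives*, and the effective ones *states*. Thus $D$ has positive rank if and only if every vertex carries a chip in some state.

An edge is *loose* for a representative $X$ if it has a chip in its interior, and *tight* otherwise. The set of loose edges is denoted $N(X)$. A cycle is tight if all its edges are.

A set $U\subseteq V$ is *valid* for a state $X$ if each $x\in U$ has at least as many chips as it has tight edges to $V\setminus U$. In that case $X_{\varepsilon 1_U}$ is a state for small $\varepsilon>0$, and we say that it arises by *firing* $U$. The following is immediate from the formula for the coefficients.

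> (2.1) If $X$ and $X_f$ are states, then the set where $f$ is maximal is valid for $X$, and none of its vertices has more chips in $X_f$ than in $X$.

## 3. The upper bound

Throughout this section, $d=\operatorname{dgon}(\Gamma(G))$, and $D$ is a positive rank divisor of degree $d$ on $\Gamma(G)$.

### 3.1 Rounding

**Lemma 3.1.** *Let $A\in\operatorname{Div}(G)$ and $F\subseteq B\subseteq E$, and let $s\in[0,1]^E$ vanish outside $B$. Put $A^+=A+\sum_{e\in B\setminus F}\operatorname{head}(e)$. Let $t=s+\delta f$ and $g=\lfloor f+\theta\rfloor$, where $f\in\mathbb R^V$ and $\theta\in\mathbb R$. If*
$$\delta g(e)\ge\lfloor t_e\rfloor\tag{3.1}$$
*for all $e\in F$, then $A^+-Lg\ge A+\langle t\rangle$ at every vertex.*

*Proof.* We have $-Lg=\langle\delta g\rangle$ and $\lfloor\delta f\rfloor\le\delta g\le\lceil\delta f\rceil$. Compare the contributions of an edge $e$ to the two sides. At its tail, $-\delta g(e)\ge-\lceil t_e\rceil$. At its head, $\delta g(e)\ge\lfloor t_e\rfloor$ if $e\notin B$ or $e\in F$, while $\delta g(e)+1\ge\lfloor t_e\rfloor$ if $e\in B\setminus F$. ∎

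**Corollary 3.2.** *Let $X$ be a representative of $D$, and let $F\subseteq N(X)$. Suppose that the distances from the chips inside the edges of $F$ to their nearest vertices add up to less than $1$. Then $\operatorname{dgon}(G)\le d+|N(X)|-|F|$.*

*Proof.* Write $X=A+\langle s\rangle$ with $s\in[0,1)^E$, orienting the edges so that $\sum_{e\in F}s_e<1$. Put $B=N(X)$, and let $X_f$ be a state with a chip on $w$.

Let $r$ be the fractional part of $\delta f(e)$. Condition (3.1) fails for $e$ only if $r\ge1-s_e$ and $\delta g(e)=\lfloor\delta f(e)\rfloor$. This happens for a set of $\theta\in[0,1)$ of measure at most $1-r\le s_e$. So some $\theta$ works for all $e\in F$, and $A^+$ reaches $w$. ∎

A representative is *half-integral* if all its chips lie on vertices or midpoints. The corollary does not apply to two midpoints, so we need a substitute.

Let $X$ be half-integral. Two edges $e,e'\in N(X)$ are *compatible* if they can be oriented as $e=ab$ and $e'=a'b'$ so that every vertex carries a chip in a half-integral state $X_f$ satisfying one of the following:

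(i) no cycle $C$ with $C\cap N(X)=\{e,e'\}$ is tight for $X_f$;

(ii) $f(a)-f(a')\in\mathbb Z$.

**Lemma 3.3.** *If $N(X)$ contains two compatible edges, then $\operatorname{dgon}(G)\le d+|N(X)|-2$.*

*Proof.* Write $X=A+\langle s\rangle$ with $s\in\{0,\frac12\}^E$, and put $B=N(X)$ and $F=\{e,e'\}$. Let $X_f$ be the given state for a vertex $w$, normalised so that $f\in(\frac12\mathbb Z)^V$. We show that $A^+$ reaches $w$.

Condition (3.1) holds for $e$ if $e$ is loose for $X_f$, and also if $f(a)+\theta\in\mathbb Z$. The same goes for $e'$. This settles case (ii), and also the case where $e$ is loose.

Now assume (i), with $e$ tight. Let $T$ be the spanning subgraph formed by the tight edges outside $B\setminus F$. The signed sum of $s$ around a tight cycle is an integer, so a cycle of $T$ contains both $e$ and $e'$ or neither. By (i), the edge $e$ therefore lies on no cycle of $T$. Let $U$ be the component of $a$ in $T-e$.

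Replace $f$ by $f+\frac12 1_U$. The tight edges of $\partial U$ are $e$ and some edges of $B\setminus F$. On these edges, change $s$ by $\pm\frac12$ so that $s+\delta f$ stays the same; in particular $s_e$ becomes $0$. On the loose edges of $\partial U$, the value of $s+\delta f$ moves to an adjacent integer. So $A+\langle s+\delta f\rangle$ is still effective and has a chip on $w$. Condition (3.1) is now automatic for $e$, and we choose $\theta$ to suit $e'$. ∎

### 3.2 Basic states

A state $X$ is *basic* if $G-N(X)$ is connected. If $X$ is not basic, we can fire a component of $G-N(X)$ until some edge becomes tight. So every state can be made basic without creating loose edges.

Let $X$ be basic, and let $U$ be a valid set such that $U$ and $V\setminus U$ are nonempty and connected in $G-N(X)$. When we start to fire $U$, all edges of $\partial U$ become loose. A *move* consists of firing $U$ until one of them is tight again. The result is basic, and the intermediate states are not.

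**Lemma 3.4.** *From every basic state, one can reach a basic state with a chip on a given vertex $w$ by moves that do not fire $w$.*

*Proof.* Let $X$ be basic with $X(w)=0$. By (2.1), there is a nonempty valid set $U_0$ with $w\notin U_0$. Let $W$ be the component of $w$ in $G-N(X)-U_0$, and let $U$ be a component of $G-N(X)-W$. The tight edges leaving $U$ run from $U_0$ to $W$, so $U$ is valid. Its complement is connected in $G-N(X)$, so $U$ defines a move.

A basic state is determined by its loose edges and its chips on vertices, so there are finitely many. If we normalise $f(w)=0$, then each move increases $f$. Hence no state repeats, and the process ends. ∎

It follows that every basic state has a chip on some vertex, since otherwise it admits no move.

**Lemma 3.5.** *If $d\ge2$, then $D$ can be chosen to have a state with at most $d-2$ loose edges.*

*Proof.* We may assume that every basic state has exactly one chip on the vertices. Fix a basic state $X_0=A+\langle s\rangle$ and an edge $e\in N(X_0)$. We claim that for every state $X$ obtained from $X_0$ by moves, some vector $\xi_X\in1_e+\delta\mathbb R^V$ is supported on $N(X)$. Indeed, after a move firing $U$, exactly one edge of $\partial U$ is tight. We make the vector vanish on this edge by adding a multiple of $\delta1_U$.

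For every vertex $w$, choose such a state $X_w=A+\langle t_w\rangle$ with a chip on $w$, and include $X_0$ among these states. Increase $\lambda$ from $0$ until a loose edge of one of the divisors $A+\langle t_w+\lambda\xi_{X_w}\rangle$ becomes tight. This happens, because $\xi_{X_0}=1_e$. At that moment these divisors are states of $A+\langle s+\lambda1_e\rangle$, which therefore has positive rank. One of them has at most $d-2$ loose edges. ∎

Applying Corollary 3.2 with $|F|\le1$ gives a first improvement of [DSW22, Prop. 5.3].

**Proposition 3.6.** *Every graph satisfies $\operatorname{dgon}(G)\le\max(d,2d-3)$.*

### 3.3 Proof of Theorem 1.1

Let $d\ge5$, and suppose that $\operatorname{dgon}(G)\ge2d-3$. Choose $D$ as in Lemma 3.5.

By Corollary 3.2 with $|F|\le 1$, every representative has at least $d-2$ loose edges. So there is a basic state $X_0$ with exactly $d-2$. It is half-integral, by the same corollary with $|F|=2$. It follows that every basic state is half-integral, because its tight edges form a connected spanning subgraph.

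If $X$ is half-integral, then $X_{\frac121_U}$ has loose set $N(X)\mathbin\triangle\partial U$. Together with Lemma 3.3, this gives two facts.

> (3.2) For every half-integral $X$ and every $U\subseteq V$, we have $|N(X)\mathbin\triangle\partial U|\ge d-2$.
>
> (3.3) A half-integral representative with $d-2$ loose edges has no compatible pair.

Call a basic state *minimal* if it has two chips on vertices, and a *fork* if it has one. A move has *type* $(\alpha,\beta)$ if $\partial U$ initially contains $\alpha$ tight and $\beta$ loose edges. For a move from a minimal state, we have $1\le\alpha\le2$ and, by (3.2), $\beta\le\alpha$.

**Claim 1.** *No move from a minimal state $X$ has type $(2,2)$.*

Let $ab$ and $a'b'$ be the loose edges of $\partial U$, with $a,a'\in U$. The state $X_{\frac141_U}$ has no chips on vertices, so its only nonempty proper valid sets are $U$ and $V\setminus U$. By (2.1), for every state $X_f$ the function $f$ is constant on one of these two sets. So if $ab$ and $a'b'$ are both tight for $X_f$, then $f(a)-f(a')\in\mathbb Z$. The two edges are therefore compatible, contrary to (3.3).

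Moves from a minimal state with $\beta=0$ or of type $(1,1)$ will be called *neutral*. They lead to a minimal state, and they preserve the number of loose edges on each cycle. The remaining moves from a minimal state have type $(2,1)$ and lead to a fork.

Let $J$ be a fork with a chip on the vertex $v$. Its *flaps* are the components of $G-N(J)-v$. If $J_f\ne J$ is a state, then the set where $f$ is maximal is valid. So this set contains $v$ and is left by exactly one tight edge, and its complement is a flap $R$. We say that $J_f$ *lies in direction $R$*. Three facts follow.

- Every state with a chip on a vertex of $R$ lies in direction $R$. In particular, each flap is joined to $v$ by exactly one tight edge.
- A loose edge with no end in $R$ stays loose in every state in direction $R$.
- The direction is constant along any continuous path of states that avoids $J$.

An edge *meets*, *leaves*, or lies *inside* $R$ if it has at least one, exactly one, or both ends in $R$. The *degree* of $R$ is the number of loose edges leaving it. It is at most $2$, by (3.2). Two flaps are *adjacent* if a loose edge joins them. A flap is *heavy* if it has positive degree and at least $d-3$ loose edges lie inside it.

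**Claim 2.** *The flaps that meet a loose edge form a connected set under adjacency.*

Otherwise $v$ is a cut vertex of $G$, and each of two sides contains a cycle with exactly one loose edge. The parity of the number of loose edges on a cycle is the same for all half-integral representatives. So $N(X_0)$ has an edge on each side. These two edges lie on no common cycle, contrary to (3.3).

**Claim 3.** *A fork with a flap of degree $2$ has a heavy flap.*

By (3.2) applied to their union, any two flaps of degree $2$ are adjacent. Moreover:

> (3.4) If $R$ has degree $2$, then any two loose edges that do not leave $R$ meet a common flap.

Indeed, both edges belong to $N(J)\mathbin\triangle\partial R$, which has size $d-2$. If they meet no common flap, then one of them is loose in every state, contrary to (3.3).

Let $R$ have degree $2$, and let $O$ be the set of the $d-3\ge2$ loose edges that do not leave $R$. If every edge of $O$ lies inside a flap, then by (3.4) they all lie inside the same flap. This flap is heavy, by Claim 2.

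Otherwise, Claim 2 gives a flap $R'$ that is joined to $R$ by a loose edge $y$ and is left by an edge $e\in O$. Then $R'$ has degree $2$. Let $y'$ be the other loose edge leaving $R$, and choose $g\in O\setminus\{e\}$. Note that $e$ does not meet $R$, and $y'$ does not meet $R'$. By (3.4), the edges $g$ and $e$ meet a common flap $S$.

- Suppose that $g$ lies inside no flap. Then $g$ meets neither $R$ nor $R'$, so $S$ is a third flap, left by $g$ and $e$. It has degree $2$, so it is adjacent to $R$. But then $y'$ also leaves $S$, which is impossible.
- Suppose that $g$ lies inside $S$. By (3.4) for $R'$, the edge $y'$ meets $S$. So $S$ is a third flap, left by $e$ and $y'$. Now $g$ and $y$ contradict (3.4) for $S$.

This proves the claim.

If a move of type $(2,1)$ from a minimal state fires $U$, then $U$ is a flap of degree $2$ of the resulting fork.

**Claim 4.** *From every minimal state $X$ there is a sequence of neutral moves, followed by a move of type $(2,1)$, such that the last set fired is not a heavy flap of the resulting fork.*

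Suppose not. We show that any two edges $e,e'\in N(X)$ are compatible. Fix a vertex $w$, and follow the moves of Lemma 3.4 from $X$. Let $C$ be any cycle with $C\cap N(X)=\{e,e'\}$.

If all the moves are neutral, then $C$ has two loose edges in the final state. Otherwise, let the first other move go from $X'$ to the fork $J$, firing $U\not\ni w$. Since $U$ is heavy, all edges of $N(X')$ but one lie inside $U$. As $C$ contains two edges of $N(X')$, it contains an edge of $N(J)$ inside $U$. Either $J$ has a chip on $w$, or the final state lies in a direction other than $U$. In both cases we obtain a basic state with a chip on $w$ in which no such cycle $C$ is tight. So (i) holds for every $w$, contrary to (3.3).

We can now finish the proof. By Claims 3 and 4, some fork has a heavy flap. Choose a fork $J$ and a heavy flap $R$ with $|R|$ as small as possible, and perform the move that fires $V\setminus R$.

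*Suppose that $R$ has degree $1$.* The move leads to a fork $J'$ in which $R'=V\setminus R$ is a flap of degree $1$, with at most one loose edge inside it. All other flaps of $J'$ are proper subsets of $R$.

If $J'$ has a flap of degree $2$, then it has a heavy flap, which is not $R'$ because $d-3\ge2$. If it has none, then by Claim 2 the loose edges inside $R$ all lie inside a single flap adjacent to $R'$, and this flap is heavy. Both cases contradict the choice of $R$.

*Suppose that $R$ has degree $2$.* The move leads to a minimal state. From there, Claim 4 takes us to a fork $J'$ with a flap $U$ of degree $2$ that is not heavy. The path from $J$ to $J'$ passes through no fork in between. So its interior lies in direction $R$ from $J$ and in direction $U$ from $J'$. Since $R$ is heavy and $U$ is not, we have $J'\ne J$.

Write $J'=J_f$. Then $f$ is maximal on $V\setminus R$ and minimal on $V\setminus U$, so $V\setminus U\subseteq R$. By Claim 3, the fork $J'$ has a heavy flap, and this flap is a proper subset of $V\setminus U$. This again contradicts the choice of $R$. ∎

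## 4. Graphs $G$ such that $\operatorname{dgon}(G)=2\operatorname{dgon}(\sigma_2(G))-5$

Fix $n\ge1$, and put $M=2n+5$ and $\ell=100M$. To *tie* two vertices is to join them by $M$ parallel edges; this device comes from the skewered graphs of [DSW22, §5]. A *cable* is a family of internally disjoint paths of equal length, in which the interior vertices at equal distance from the start are tied to each other.

**Definition 4.1.** The graph $G_n$ is obtained in the following way.

- Take tied pairs $\{a_i,a_i'\}$ for $1\le i\le n+1$, $\{b_i,b_i'\}$ for $0\le i\le n$, and $\{c_i,c_i'\}$ for $1\le i\le n$. Take further vertices $v_0,\dots,v_{n+1}$.
- For $1\le i\le n$, add the edges $a_ib_i$, $a_i'c_i$ and $c_i'b_i'$.
- For $0\le j\le n$, add an *outer cable* of two paths of length $\ell$, one from $b_j$ to $a_{j+1}$ and one from $b_j'$ to $a_{j+1}'$.
- For $0\le j\le n$, add an *inner cable* of three paths of length $\ell_j$ from $v_j$ to $v_{j+1}$. Here $\ell_0=\ell_n=\ell$, and $\ell_j=\ell+1$ otherwise.
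- Add three paths of length $2$, called *spokes*, from $v_i$ to $c_i$ for each $1\le i\le n$. Do the same from $v_0$ to $b_0$, and from $v_{n+1}$ to $a_{n+1}'$.
- Add three mutually tied *pendant vertices*, each joined to $v_0$ by one edge.

The two cables with index $j$ form *segment $j$*. The part between segments $i-1$ and $i$ is *junction $i$*. It resembles a tricycle, with the three tied pairs in place of the cycles and $v_i$ as the central vertex.

**Proposition 4.2.** *We have $\operatorname{dgon}(\sigma_2(G_n))\le n+5$ and $\operatorname{dgon}(G_n)\le2n+5$.*

*Proof.* Define a continuous function $h$ on $\Gamma(G_n)$ with $h(b_0)=h(b_0')=0$ and $h(v_0)=\frac12$. It rises with slope $1$ in the following places and is constant elsewhere:

- along all cables, and from $a_i$ to $b_i$;
- from $a_i'$ to the midpoint of $a_i'c_i$, and from the midpoint of $c_i'b_i'$ to $b_i'$;
- on the last half unit of each spoke running into $v_0$;
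- on the first half unit of each spoke running out of $v_{n+1}$.

The cable lengths make this consistent, with $h(v_i)=h(c_i)=i(\ell+1)-\frac12$ for $1\le i\le n$.

Let $D$ consist of $b_0$, $b_0'$, the three points at distance $\frac12$ from $v_0$ on its spokes, and the midpoints of the $n$ edges $c_i'b_i'$. Then $\deg D=n+5$. For $t\ge0$, the divisor $D^t=D-\operatorname{div}(\min(h,t))$ is effective. As $t$ increases, two chips travel along the outer cables and three along the inner cables. In this way every vertex is reached, except possibly the $c_i$, the $c_i'$, the pendant vertices, and the midpoints of the spokes.

At $t=\frac12$, the three chips on $v_0$ can move to the pendant vertices. At $t=h(v_i)$, there are three chips on $v_i$, and there are chips on the midpoints of $a_i'c_i$ and $c_i'b_i'$. Moving these five chips half a unit towards $\{c_i,c_i'\}$ reaches both of these vertices. By Theorem 2.2(a,b), the divisor $D$ has positive rank on $\sigma_2(G_n)$.

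The state $D^{3/2}$ is half-integral and has $n+2$ loose edges. Two of them lie in an outer cable and have tied tails. By Lemma 2.1(a) on $\sigma_2(G_n)$, a function between half-integral states takes equal values on tied vertices. By Lemma 3.4, every vertex carries a chip in a half-integral state. So these two edges are compatible. Lemma 3.3, whose proof applies to any positive rank divisor, gives $\operatorname{dgon}(G_n)\le(n+5)+(n+2)-2$. ∎

The rest of this section shows that $\operatorname{dgon}(G_n)\ge2n+5$. Suppose that $D$ is an effective divisor of positive rank on $G_n$ with $\deg D<M$. A *configuration* is an effective divisor $X=D-Lf$. By Lemma 2.1(a), $f$ takes equal values on tied vertices. By Lemma 2.1(b), every set of mutually tied vertices is fully occupied in some configuration.

### 4.1 Counting chips

Consider a cable of length $k$, and let $f_0,\dots,f_k$ be the values of $f$ along it. Define flows $\varphi_r=f_{r-1}-f_r+\kappa_r$ for $1\le r\le k$. Here the integers $\kappa_r$ are chosen so that $\kappa_r-\kappa_{r+1}$ is the minimum of $D$ on the vertices at distance $r$ from the start. Then $\varphi_r-\varphi_{r+1}$ is the minimum of $X$ on those vertices. Hence $\varphi_1\ge\dots\ge\varphi_k$.

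The *coordinate* of the cable is the average of the $\varphi_r$, which equals $(f_0-f_k)/k$ plus a constant. Write $y_j$ and $z_j$ for the coordinates of the outer and inner cable of segment $j$. We mark the first and last flows by "in" and "out". Then
$$y_j^{\rm in}\ge\lceil y_j\rceil,\qquad y_j^{\rm out}\le\lfloor y_j\rfloor,$$
and likewise for $z_j$.

We are free to add a common integer to the $\kappa_r$ of a cable. We do this so that the minima over all configurations satisfy
$$-1<\min y_j\le0,\qquad-\tfrac12<\min z_j\le\tfrac12 .$$
In particular, $\lceil y_j\rceil\ge0$ and $\lceil z_j\rceil\ge0$.

A function between two configurations changes by less than $M$ along each edge. At each end of a segment, the two cables are joined by a path with at most three edges outside the ties. So the changes in $\ell y_j$ and $\ell_jz_j$ differ by at most $6M$, and the change in $z_j$ is at most $M$. The changes in $y_j$ and $z_j$ therefore differ by at most $7M/\ell$. It follows that
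$$|(y_j-\min y_j)-(z_j-\min z_j)|<\tfrac1{10}.$$
We shall use four consequences.

- **(C1)** If $y_j$ is minimal, then $z_j<1$. If $z_j$ is minimal, then $y_j<1$.
- **(C2)** If $y_j\ge1$, then $z_j>0$.
- **(C3)** If $z_j<2$, then $y_j<3$.
- **(C4)** If $\min y_j=0$, then $y_j>z_j-\frac35$.

For $1\le i\le n$, split junction $i$ into $U_i=\{a_i,b_i\}$, $Q_i=\{c_i',b_i'\}$, and the set $P_i$ formed by $a_i'$ and the spokes at $v_i$. Write $X(S)$ for the number of chips on a set $S$. No chips cross a tie, so there are constants $u_i,q_i,p_i$ such that
$$\begin{aligned}
X(U_i)&=u_i+y_{i-1}^{\rm out}-y_i^{\rm in}&&\le u_i+\lfloor y_{i-1}\rfloor-\lceil y_i\rceil,\\
X(Q_i)&=q_i-y_i^{\rm in}&&\le q_i-\lceil y_i\rceil,\\
X(P_i)&=p_i+y_{i-1}^{\rm out}+3z_{i-1}^{\rm out}-3z_i^{\rm in}&&\le p_i+\lfloor y_{i-1}\rfloor+3\lfloor z_{i-1}\rfloor-3\lceil z_i\rceil .
\end{aligned}\tag{4.1}$$

At the right end, let $U_{n+1}=\{a_{n+1}\}$, and let $P_{n+1}$ consist of the spokes at $v_{n+1}$. Then (4.1) holds with the terms of segment $n+1$ omitted.

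At the left end, let $Q_0=\{b_0'\}$, and let $P_0$ consist of the spokes at $v_0$ and the pendant vertices. Then the formula for $Q_0$ holds, and
$$X(P_0)=p_0-y_0^{\rm in}-3z_0^{\rm in}\le p_0-\lceil y_0\rceil-3\lceil z_0\rceil .$$

The interior of segment $j$ holds at least $2(y_j^{\rm in}-y_j^{\rm out})+3(z_j^{\rm in}-z_j^{\rm out})$ chips. Adding up gives
$$\deg D\ge(q_0+p_0)+\sum_{i=1}^n(u_i+q_i+p_i)+(u_{n+1}+p_{n+1}).\tag{4.2}$$

Since $D$ has positive rank, we have $q_i\ge1$ and $p_0\ge3$. Taking $y_{i-1}$ minimal and using (C1) shows that $u_i,p_i\ge0$.

### 4.2 Anchored segments

**Lemma 4.3.** *Let $\mathcal K$ be the set of configurations in which $y_j$ has a given value. Suppose that $x$ and $x'$ are joined by $k$ edge-disjoint paths within a set $S$, and that $X(S)<k$ for all $X\in\mathcal K$. Then $f(x)-f(x')$ is constant on $\mathcal K$.*

*Proof.* Suppose that $X$ and $X-Lg$ belong to $\mathcal K$, with $t:=g(x)>g(x')$. By Lemma 2.1(b), both $X'=X-L\max(g,t)$ and $X-L\max(g,t-1)=X'-L1_{\{g\ge t\}}$ are effective. Each of the $k$ paths leaves the set $\{g\ge t\}$, so $X'(S)\ge k$. But $g$ has equal values at the two ends of the outer cable $j$, so $X'\in\mathcal K$. ∎

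Segment $j$ is *right-anchored* if $y_j,z_j\ge0$ in all configurations, and $f(v_{j+1})-f(a_{j+1})$ is constant on those with $y_j=0$. It is *left-anchored* if $y_j,z_j\le1$ in all configurations, and $f(v_j)-f(b_j)$ is constant on those with $y_j=1$.

**Lemma 4.4.** *Segment $i-1$ is right-anchored in each of the following cases:*

(a) *$1\le i\le n+1$ and $p_i=0$;*

(b) *$1\le i\le n$, $u_i=0$, $p_i\le2$, and segment $i$ is right-anchored.*

*Proof.* (a) Apply $X(P_i)\ge0$ with $y_{i-1}$ minimal, and then with $z_{i-1}$ minimal. By (C1), both minima are nonnegative. If $y_{i-1}=0$, then $z_{i-1}<1$, so $P_i$ is empty. Now use Lemma 4.3.

(b) The inequality $X(U_i)\ge0$ gives $y_{i-1}\ge0$. The inequality $X(P_i)\ge0$ with $z_{i-1}$ minimal gives $z_{i-1}\ge0$. If $y_{i-1}=0$, then $z_{i-1}<1$, and (4.1) shows that $U_i$ is empty and $y_i=z_i=0$. On these configurations $f(a_i)-f(b_i)$ is constant, by Lemma 4.3. So are the differences of $f$ along both cables of segment $i$, and so is $f(v_{i+1})-f(a_{i+1})$. Hence $f(v_i)-f(a_i)$ is constant. ∎

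**Lemma 4.5.** *For $1\le i\le n$, segment $i$ is left-anchored in each of the following cases:*

(a) *$q_i=1$, and $p_i+\lfloor y_{i-1}\rfloor+3\lfloor z_{i-1}\rfloor\le5$ in all configurations;*

(b) *$u_i=p_i=0$, and segment $i-1$ is left-anchored.*

*Proof.* In both cases (4.1) gives $y_i,z_i\le1$. Consider the configurations with $y_i=1$. By (C2), they have $z_i>0$.

In case (a), $Q_i$ is empty and $X(P_i)\le2$. Lemma 4.3, applied to the edge $c_i'b_i'$ and to the three spokes, shows that $f(v_i)-f(b_i)$ is constant.

In case (b), (4.1) shows that $U_i$ is empty and $y_{i-1}=z_{i-1}=1$. So both $f(a_i)-f(b_i)$ and $f(v_i)-f(a_i)$ are constant. ∎

The next lemma is where the integrality of $D$ is essential.

**Lemma 4.6.** *Suppose that $(u_i,q_i,p_i)=(0,1,0)$ and that segment $i-1$ is left-anchored. Then segment $i$ is not right-anchored.*

*Proof.* Suppose that it is. By Lemma 4.4(a), there is a configuration $X_0$ with $y_{i-1}=0$. By (C1) and (4.1), the sets $U_i$ and $P_i$ are empty in $X_0$, and the four flows in (4.1) vanish. Hence $y_i=z_i=0$ in $X_0$, and $Q_i$ holds one chip. Put $\sigma=X_0(c_i')\in\{0,1\}$.

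Let $X=X_0-Lf$ be a configuration with a chip on $Q_i$. Then $y_i^{\rm in}=0$, so $y_i=0$. Write $a,b,c,v$ for the values of $f$ at $a_i,b_i,c_i,v_i$, and put $\alpha=y_{i-1}^{\rm out}\le1$. The spokes are empty in $X_0$. So each of them takes at least $\lceil(v-c)/2\rceil$ chips from $v_i$ and delivers at most $\lfloor(v-c)/2\rfloor$ chips to $c_i$. Thus
$$\begin{aligned}
X(a_i)&=\alpha-(a-b),&X(b_i)&=a-b,\\
X(a_i')&=\alpha-(a-c),&X(c_i)&\le(a-c)+3\lfloor(v-c)/2\rfloor,\\
X(c_i')&=\sigma-(c-b),&X(b_i')&=1-\sigma+(c-b).
\end{aligned}$$

The second line gives $v-c\ge0$. Since segment $i$ is right-anchored, we have $v-b=\ell_iz_i\ge0$. Finally, $X(v_i)\ge0$ gives $\lfloor z_{i-1}\rfloor\ge\lceil z_i\rceil+\lceil(v-c)/2\rceil$. Therefore:

> (4.3) The numbers $1-z_{i-1}$, $v-b$ and $v-c$ are nonnegative, and at most one of them is positive.

If $v>c$, then $v=b$, and the third line gives $v-c\le1$. So in all cases $X(c_i)\le a-c$.

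Now take two particular configurations.

- If $b_i$ and $b_i'$ are both occupied, then $\alpha=1$ and $(a-b,\,c-b)=(1,\sigma)$.
- If $c_i$ and $c_i'$ are both occupied, then $\alpha=a-c=1$ and $(a-b,\,c-b)=(\sigma,\sigma-1)$.

Both have $y_{i-1}=1$. Since segment $i-1$ is left-anchored, there is a single constant $\gamma$ such that $v-a-\gamma=\ell_{i-1}(1-z_{i-1})$ in both. By (4.3), the maximum of $a+\gamma$, $b$ and $c$ is attained at least twice. So this holds for each of the triples
$$(1+\gamma,\;0,\;\sigma)\qquad\text{and}\qquad(\sigma+\gamma,\;0,\;\sigma-1).$$
For $\sigma=0$, the first forces $\gamma\le-1$ and the second forces $\gamma=0$. For $\sigma=1$, the first forces $\gamma=0$ and the second forces $\gamma\le-1$. This is a contradiction. ∎

### 4.3 The lower bound

We attach two numbers to each segment.

Put $\lambda_j=0$ if segment $j$ is left-anchored. Put $\lambda_j=2$ if some configuration has $y_j>1$ and some configuration has $z_j\ge2$. Put $\lambda_j=1$ otherwise.

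Put $\rho_n=0$ if $p_{n+1}=0$, and $\rho_n=1$ otherwise. For $1\le i\le n$, define
$$\rho_{i-1}=\begin{cases}0&\text{if }p_i=0,\\ \rho_i&\text{if }u_i=0\text{ and }p_i\in\{1,2\},\\ 1&\text{otherwise.}\end{cases}$$
By Lemma 4.4, segment $j$ is right-anchored whenever $\rho_j=0$.

**Lemma 4.7.** *For $1\le i\le n$, we have*
$$u_i+q_i+p_i\ge2+(\lambda_i-\lambda_{i-1})+(\rho_{i-1}-\rho_i).$$

*Proof.* Write $T=(u_i,q_i,p_i)$, and let $|T|$ be the sum of its entries.

*Suppose that $|T|=1$.* Then $T=(0,1,0)$, so $\rho_{i-1}=0$. Also $y_i\le1$, so $\lambda_i\le1$. This settles the case $\lambda_{i-1}=2$.

If $\lambda_{i-1}\le1$, then (C4) shows that $z_{i-1}<2$ in all configurations. So $\lambda_i=0$, by (C3) and Lemma 4.5(a). The inequality then holds unless $\lambda_{i-1}=\rho_i=0$, which Lemma 4.6 excludes.

*Suppose that $|T|\ge2$.* We examine when the two differences can be positive.

- If $\rho_{i-1}-\rho_i=1$, then $|T|\ge4$ or $T=(1,1,1)$, by the definition of $\rho$.
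- If $(\lambda_{i-1},\lambda_i)=(0,2)$, then (4.1) gives $u_i\ge1$, $q_i\ge2$ and $p_i\ge2$. So $|T|\ge5$.
- If $(\lambda_{i-1},\lambda_i)=(0,1)$, then $|T|\ge3$ and $T\ne(1,1,1)$. Indeed, Lemma 4.5(a) excludes $q_i=1$ with $p_i\le1$, and Lemma 4.5(b) excludes $(0,2,0)$.
- If $(\lambda_{i-1},\lambda_i)=(1,2)$, then $q_i\ge2$. Either $y_{i-1}\le1$ always, which gives $u_i\ge1$, or $z_{i-1}<2$ always, which gives $p_i\ge1$ by (C3). Again $|T|\ge3$ and $T\ne(1,1,1)$.

In every combination, the two differences add up to at most $|T|-2$. ∎

**Lemma 4.8.** *We have $q_0+p_0\ge5+\lambda_0-\rho_0$.*

*Proof.* If $\lambda_0=2$, then $q_0\ge2$ and $p_0\ge6$. So we may assume that $\lambda_0\le1$ and $q_0+p_0\le5$. Then $p_0\le4$, and hence $z_0\le1$. By (C2), a configuration with $y_0\ge1$ can exist only if $p_0=4$. In such a configuration $y_0=1$ and $P_0$ is empty. So $\lambda_0=0$, by Lemma 4.3.

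It remains to show that $\rho_0=1$ when $(q_0,p_0)=(1,3)$. In this case $y_0<1$ always. Since $U_1$ is reached, we have $u_1\ge1$.

Suppose that $p_1=0$. Then $\min y_0=0$ by Lemma 4.4(a), and a configuration with a chip on $P_1$ has $z_0\ge1$. By (C4) it has $y_0>0$, so $X(P_0)\le3-1-3<0$. This is impossible, so $p_1\ge1$ and $\rho_0=1$. ∎

**Theorem 4.9.** *For every $n\ge1$, we have $\operatorname{dgon}(G_n)=2n+5$ and $\operatorname{dgon}(\Gamma(G_n))=\operatorname{dgon}(\sigma_2(G_n))=n+5$.*

*Proof.* Insert Lemmas 4.7 and 4.8 and the inequality $u_{n+1}+p_{n+1}\ge\rho_n$ into (4.2). The sum telescopes to $\deg D\ge2n+5+\lambda_n$, contrary to $\deg D<M$. With Proposition 4.2, this gives $\operatorname{dgon}(G_n)=2n+5$.

If the metric gonality were at most $n+4$, then Theorem 1.1 and Proposition 3.6 would give $\operatorname{dgon}(G_n)\le2n+4$. The remaining equalities therefore follow from Proposition 4.2. ∎

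## 5. Simple bipartite examples with all gaps

**Lemma 5.1.** *Theorem 4.9 also holds for every graph $G_n'$ obtained from $G_n$ by subdividing edges of ties.*

*Proof.* The proof of Proposition 4.2 applies unchanged. So it suffices to show that $\operatorname{dgon}(G_n')\ge M$.

Let $D$ be an effective divisor of positive rank on $G_n'$ with $\deg D<M$. We may assume that each subdivided edge has at most one chip in its interior. If $D-Lf$ is effective, then $f$ takes the same value at both ends of such a path, by Lemma 2.1(a). It takes no larger value in the interior, since the interior vertices where it is largest would lose at least two chips. So no vertex of $G_n$ gains chips from a tie. The restriction of $D$ to $V(G_n)$ therefore has positive rank on $G_n$, contrary to Theorem 4.9. ∎

*Proof of Theorem 1.2.* Without its ties, $G_n$ is simple. It is also bipartite, because each of its cycles consists of two paths of one inner cable or of two spokes with the same ends. Fix a proper $2$-colouring, and replace each edge of a tie by a path of length $2$ or $3$, according to the colours of its ends. This gives a simple bipartite graph $G_n'$.

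If $m>d$, start with $G_n'$ for $n=m-d$, and note that $n+5\le d$. If $m=d$, start with a single edge. Now join a new vertex to an old one by sufficiently many paths of length $2$. The graph stays simple and bipartite. By Theorem 2.2(d), the gonality of every regular subdivision increases by one, and by Theorem 2.2(c) so does the metric gonality. Repeat this until the metric gonality equals $d$. ∎

## 6. Open questions

1. For which $d\ge6$ is there a graph with $\operatorname{dgon}(\Gamma(G))=d$ and $\operatorname{dgon}(G)=2d-4$? This is the only value not covered by Theorems 1.1 and 1.2. We expect that it does not occur for large $d$, but we have no proof.

2. The proof of Corollary 3.2 applies in every rank. For the least degree $\operatorname{dgon}_r$ of a divisor of rank $r$, it gives $\operatorname{dgon}_r(G)\le2\operatorname{dgon}_r(\Gamma(G))-r-1$ whenever $\operatorname{dgon}_r(\Gamma(G))>r$. For $r\ge2$, is this sharp up to an additive constant depending only on $r$?
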